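\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\mathsf{S}}
\newcommand{\Ig}{\mathsf{I}}
\newcommand{\MC}{\mathrm{MC}(3)}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ZG}{Z}
\DeclareMathOperator{\Cyc}{C}
\DeclareMathOperator{\nor}{N}
\DeclareMathOperator{\Or}{O}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

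\title{The finite $p$-groups of intensity greater than $1$\\ and their intense automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{List of symbols}

\begin{itemize}\setlength{\itemsep}{0pt}
\item[] $p$, a prime number
\item[] $[g,h]=ghg^{-1}h^{-1}$
\item[] $(G_i)_{i\ge1}$, the lower central series of $G$, and $w_i=\log_p|G_i:G_{i+1}|$
\item[] $G^p$, the subgroup generated by the $p$-th powers in $G$
\item[] $\ZG(G)$, $\Phi(G)$, $\Cyc_G(H)$, $\nor_G(H)$: centre, Frattini subgroup, centralizer, normalizer
\end{itemize}
In pro-$p$-groups, subgroups are closed and homomorphisms are continuous.

\section*{Introduction}

An automorphism of a group $G$ is called \emph{intense} when the image of every subgroup of $G$ is a conjugate of that subgroup. These automorphisms form a group $\Int(G)$, which contains $\Inn(G)$. The \emph{intensity} $\inte(G)$ of a finite $p$-group $G$ is the index in $\Int(G)$ of a Sylow $p$-subgroup. In this paper we complete the classification, up to isomorphism, of the finite $p$-groups of intensity greater than $1$, and we determine $\Int(G)$ for each of them.

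\medskip\noindent
Our starting point is the work of Stanojkovski \cite{St}. She shows that $\inte(G)>1$ forces $p$ to be odd. The examples of class at most $3$ are then the non-trivial abelian groups, the extraspecial groups of exponent $p$, and the groups of class $3$ with $|G:G_2|=p^2$, which have order at most $p^5$. For $p=3$ there is only one further example, a group $\MC$ of order $3^6$.

For $p>3$ and class at least $4$, she obtains a criterion rather than a list. A \emph{$p$-obelisk} is a non-abelian finite $p$-group $G$ in which $G^p$ and $G_3$ coincide and have index $p^3$. An automorphism of $G$ is \emph{concrete} if it has order $2$ and inverts $G/G_2$. The criterion, recalled in Proposition \ref{known}($6$), requires $G$ to be a $p$-obelisk with a concrete automorphism. Which $p$-obelisks have one is left open in \cite{St}. To give the resulting list we need two constructions.

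\medskip\noindent
\textbf{Example.} Let $p>3$. Let $\Delta_p$ be the maximal order of the quaternion division algebra over $\mathbb{Q}_p$, with maximal ideal $\mathfrak m$, and let $\Sg$ be the group of elements of reduced norm $1$ in $1+\mathfrak m$. Let $\Ig$ be the group of matrices in $\mathrm{SL}_2(\Z_p)$ that are upper unitriangular modulo $p$. In \cite{St} these groups are called $\mathrm{S}(\Delta_p)$ and $\mathrm{SL}_2^{\triangle}(\Z_p)$. If $P$ is either of them, the plane $P/P_2$ carries a non-degenerate quadratic form $q$, defined by
\[
[g,[h,g]]\equiv h^{p\,q(gP_2)} \bmod P_5\qquad (g\in P,\ h\in P_2).
\]
For $k\ge2$ and a line $\ell=\gen{gP_2}$, put
\[
P(k,\ell)=P/\gen{g^{p^k}}P_{2k+2}.
\]
This group has order $p^{3k+1}$ and class $2k+1$. We write $\ell_+$ and $\ell_-$ for lines spanned by a vector on which $q$ is, respectively, a non-zero square and a non-square.

\medskip\noindent
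\textbf{Example.} Fix generators $x_1,x_2$ of $\Sg$. For $k\ge2$ and $\lambda\in\Z$, adjoin to $\Sg/\Sg_{2k+2}$ two central elements $a_1,a_2$ subject to
\[
a_i^p=\big[[x_1,x_2]^{\lambda p^{k-1}},x_i\big],
\]
and let $\Sg[k,\lambda]$ be the subgroup generated by $x_1a_1$ and $x_2a_2$. It has order $p^{3k+2}$ and class $2k+1$.

\begin{theoremA}\label{A}
Let $p>3$ and let $G$ be a finite $p$-group of class $c\ge4$. Then $\inte(G)>1$ if and only if $G$ is isomorphic to one of the following groups.
\begin{itemize}
\item[$1$.] The group $\Sg/\Sg_{c+1}$.
\item[$2$.] The group $\Sg(k,\ell_+)$ or $\Sg(k,\ell_-)$, where $c=2k+1$.
\item[$3$.] A group $\Sg[k,\lambda]$, where $c=2k+1$ and $1\le\lambda\le(p-1)/2$.
\item[$4$.] The group $\Ig/\Ig_5$, where $c=4$, or one of $\Ig(2,\ell_+)$ and $\Ig(2,\ell_-)$, where $c=5$.
\end{itemize}
No two of these groups are isomorphic.
\end{theoremA}

\noindent
Let $f(c)$ be the largest $m$ such that $G/G_m\cong\Sg/\Sg_m$ for all finite $p$-groups $G$ of class $c$ and intensity greater than $1$. In \cite[\S13.6.3]{St} a compactness argument shows that $f(c)$ tends to infinity, and it is asked whether $\log_p|G_{f(c)}|$ is bounded by an absolute constant. One has to exclude $c\le2$, where $f(c)=1$ and the groups are arbitrarily large. The answer is then positive.

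\begin{theoremA}\label{B}
Let $p>3$. Then $f(3)=f(4)=f(5)=3$ and, for $c\ge6$, one has $f(c)=c+1$ if $c$ is even and $f(c)=c$ if $c$ is odd. If $G$ has class $c$ and $\inte(G)>1$, then $|G_{f(c)}|\le p^5$ for $c\ge3$ and $|G_{f(c)}|\le p^2$ for $c\ge6$. Both bounds are attained.
\end{theoremA}

\noindent
We derive these results from Theorem \ref{classification}, which classifies all $p$-obelisks of class at least $4$ and decides which have a concrete automorphism. Here is a short form of it.

\begin{theoremA}\label{C}
Let $p>3$. A $p$-obelisk of class at least $4$ has a concrete automorphism if and only if it is a quotient of a $p$-obelisk whose centre has order $p^2$. For each $k\ge2$, the numbers of isomorphism classes are as follows.
\begin{center}\upshape
\begin{tabular}{|l|c|c|c|}\hline
order & $p^{3k}$ & $p^{3k+1}$ & $p^{3k+2}$\\ \hline
$p$-obelisks & $2p+1$ & $2p+4$ & $p+1$\\
with a concrete automorphism & $2$ & $5$ & $p+1$\\
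of intensity greater than $1$, if $k=2$ & $2$ & $4$ & $(p+1)/2$\\
of intensity greater than $1$, if $k\ge3$ & $1$ & $2$ & $(p+1)/2$\\ \hline
\end{tabular}
\end{center}
\end{theoremA}

\noindent
Theorems \ref{A}, \ref{B}, and \ref{C} are proven in Section \ref{s:main}. The intensity measures only the part of $\Int(G)$ that is prime to $p$. In Section \ref{s:int} we find the rest. For abelian groups the intense automorphisms are the power maps, and in class $2$ they are described in Proposition \ref{known}($2$), so we may assume that the class is at least $3$.

\begin{theoremA}\label{D}
Let $G$ be a finite $p$-group of class $c\ge3$ with $\inte(G)>1$. Then $\Int(G)/\Inn(G)$ is isomorphic to $X\times\Z/2\Z$, with $X$ as follows.
\begin{itemize}
\item[$1$.] If $c=3$, then $X=(\Z/p\Z)^d$, where $d=\max\{0,2w_3-1-\nu\}$ and $\nu$ is the number of maximal subgroups of $G$ that cannot be generated by two elements.
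\item[$2$.] If $G=\MC$, then $X=(\Z/3\Z)^2$.
\item[$3$.] If $G$ is as in Theorem \ref{A}($1$) or ($3$), then $X=(\Z/p\Z)^3$.
\item[$4$.] If $G$ is as in Theorem \ref{A}($2$), then $X=\Z/p^2\Z$.
\item[$5$.] If $G$ is as in Theorem \ref{A}($4$), then $X=\Z/p\Z$.
\end{itemize}
In cases $3$ and $4$, an automorphism is intense if and only if it induces $\pm1$ on $G/G_2$.
\end{theoremA}

\noindent
Finally, the whole classification holds under a weaker hypothesis. Call an automorphism \emph{$d$-intense} if it maps every subgroup with at most $d$ generators to a conjugate.

\begin{theoremA}\label{E}
Let $G$ be a finite $p$-group. Then the following hold.
\begin{itemize}
\item[$1$.] Every $2$-intense automorphism of $G$ of order prime to $p$ is intense.
\item[$2$.] If $\inte(G)>1$, then every $1$-intense automorphism of $G$ is intense.
\end{itemize}
\end{theoremA}

\noindent
Theorem \ref{E} is proven in Section \ref{s:two}, where we also show that, for odd $p$, part $1$ fails for $1$-intense automorphisms.

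\medskip\noindent
We close with some related work. The basic structure of $p$-obelisks is due to Blackburn \cite{Bl}, and those of order $p^6$ and $p^7$ occur in the general classifications \cite{NOV,OV}. Eick and Rossmann \cite{ER} used computations to give a conjectural description of the $p$-groups of rank $3$, width $2$, and obliquity $0$, a family containing the $p$-obelisks of class at least $4$. Margolis and Stanojkovski \cite{MS} study obelisks in connection with the modular isomorphism problem. Pink \cite{Pi} treats a larger class of pro-$p$-groups, and shows that its infinite members whose open subgroups have finite abelianization are open in forms of $\mathrm{PGL}_2$ over $\mathbb{Q}_p$. Our proofs use Lazard's graded Lie algebras \cite{La} and the successive correction of generators familiar from the classification of Demushkin groups \cite{Lab}. The use of conjugate complements in Section \ref{s:two} follows \cite{St}.

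\section{Preliminary tools}

\subsection{Known results}

We collect the results of \cite{St} that we rely on, using the numbering of the thesis. A $p$-obelisk $G$ is \emph{framed} if $\Phi(M)=G_3$ for all maximal subgroups $M$ of $G$.

\begin{proposition}[{\cite[Theorems A--D, F, G, \S1.4, and Chapters 3--6]{St}}]\label{known}
Let $G$ be a finite $p$-group of class $c\ge1$. Then the following hold.
\begin{itemize}
\item[$1$.] The group $\Int(G)$ acts on $G/\Phi(G)$ through a group of scalars of order $\inte(G)$. If $\inte(G)>1$, then $\ZG(G)=G_c$ and all non-trivial quotients of $G$ have intensity greater than $1$.
\item[$2$.] If $c=2$, then $\inte(G)>1$ if and only if $G$ is extraspecial of exponent $p$. In that case, an automorphism acting as a scalar on $G/G_2$ is intense, and it is inner if the scalar is $1$.
\item[$3$.] If $c\ge3$ and $\inte(G)>1$, then $\inte(G)=2$ and $|G:G_2|=p^2$.
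\item[$4$.] If $p$ is odd, $c=3$, and $|G:G_2|=p^2$, then $\inte(G)=2$. Moreover, $G/G_3$ has order $p^3$ and exponent $p$, the group $G_2$ is elementary abelian, and $w_3\le2$.
\item[$5$.] If $p=3$ and $c\ge4$, then $\inte(G)>1$ if and only if $G\cong\MC$.
\item[$6$.] If $p>3$ and $c\ge4$, then $\inte(G)>1$ if and only if $G$ is a $p$-obelisk with a concrete automorphism and one of the following holds: $c=4$; or $w_5=1$ and $\Phi(\Cyc_G(G_4))=G_3$; or $w_5=2$ and $G$ is framed.
\end{itemize}
\end{proposition}

\noindent
In the situation of ($3$), some concrete automorphism is intense. By Sylow's theorem the concrete automorphisms are conjugate in $\Aut(G)$, so all of them are intense.

\begin{proposition}[{\cite{Bl}, \cite[\S10.1 and \S13.4]{St}}]\label{blackburn}
Let $p>3$ and let $G$ be a $p$-obelisk of class $c$. Then the following hold.
\begin{itemize}
\item[$1$.] The group $G$ is regular, $\ZG(G)=G_c$, and $G_i^p=G_{i+2}$ for all $i$.
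\item[$2$.] One has $w_i=2$ for odd $i<c$ and $w_i=1$ for even $i\le c$.
\item[$3$.] Each normal subgroup of $G$ lies between $G_{i+1}$ and $G_i$ for some $i$, and each non-abelian quotient of $G$ is a $p$-obelisk.
\end{itemize}
Moreover, for $P\in\{\Sg,\Ig\}$ and $n\ge4$, the group $P/P_n$ is a $p$-obelisk of class $n-1$, which is framed if and only if $P=\Sg$.
\end{proposition}

\begin{proposition}[{\cite[Chapter 9]{St}}]\label{mc3}
Let $G$ be a finite $3$-group of class $4$ with $(w_1,w_2,w_3,w_4)=(2,1,2,1)$. Then cubing induces a map $G/G_2\to G_3/G_4$, and $G\cong\MC$ if and only if this map is bijective and $G$ has a concrete automorphism. For $G=\MC$ the following hold.
\begin{itemize}
\item[$1$.] The group $G_2$ is elementary abelian, and the commutator pairing $G/G_2\times G_3/G_4\to G_4$ is non-degenerate.
\item[$2$.] Each maximal subgroup $M$ satisfies $M^3\subseteq\ZG(M)$ and $[M,M]\cap\ZG(M)=G_4$.
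\item[$3$.] Each subgroup $H$ with $H\cap G_4=1$ and $H\not\subseteq G_2$ is cyclic.
\end{itemize}
\end{proposition}

\subsection{Filtrations}

From here until the end of Section \ref{s:main} we assume that $p>3$. By a \emph{filtration} of a pro-$p$-group $K$ we mean a chain of subgroups $K=K_{[1]}\supseteq K_{[2]}\supseteq\cdots$ such that $[K_{[i]},K_{[j]}]\subseteq K_{[i+j]}$ and $K_{[i]}^p\subseteq K_{[i+2]}$.

The sum $\bigoplus_iK_{[i]}/K_{[i+1]}$ is then a graded Lie algebra over $\F_p[\pi]$, where $\pi$ has degree $2$ and is induced by $g\mapsto g^p$; see \cite[Chapter II]{La}. Indeed, the Hall--Petrescu formula gives $(gh)^p\equiv g^ph^p$ modulo $H_2^pH_p$, where $H=\gen{g,h}$. As $p>3$, this shows that $\pi$ is well defined and additive. Applied to $[g^p,h]=g^p(g^{-1}[g,h])^p$, it shows that the bracket is $\pi$-linear.

The smallest filtration of $K$ is given by
\[
K_{(1)}=K,\qquad K_{(2)}=\Phi(K),\qquad K_{(n)}=K_{(n-2)}^p\prod_{i+j=n}[K_{(i)},K_{(j)}]\quad(n\ge3).
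\]
It has trivial intersection and is preserved by surjections. Its Lie algebra $\gr K$ is generated over $\F_p[\pi]$ by $\gr_1K$. By Proposition \ref{blackburn}, one has $K_{(n)}=K_n$ if $K$ is a $p$-obelisk, $\Sg$, or $\Ig$.

Throughout, $F$ denotes the free pro-$p$-group on $x_1,x_2$. The next lemma describes the effect of a small change of generators.

\begin{lemma}\label{derivation}
Let $G$ be a pro-$p$-group with $G_{(n)}=G_n$ for all $n$. Let $m\ge2$ and let $\varphi,\varphi':F\to G$ be homomorphisms that agree modulo $G_m$. Then, for $y\in F_{(j)}$, the element $\varphi'(y)\varphi(y)^{-1}$ belongs to $G_{j+m-1}$. Taking its class defines an $\F_p[\pi]$-linear map $D:\gr F\to\gr G$ of degree $m-1$, and
\[
D[a,b]=[Da,\varphi_*b]+[\varphi_*a,Db].
\]
\end{lemma}

\begin{proof}
Let $\Gamma_{[j]}\subseteq G\times G$ be the product of $G_{j+m-1}\times1$ and the diagonal copy of $G_j$. These groups form a filtration of $\Gamma_{[1]}$: the two conditions are clear on the two factors, and the Hall--Petrescu formula deals with the $p$-th power of a product. The associated Lie algebra is the semidirect sum of $\gr G$ and a shifted copy of $\bigoplus_{j\ge m}\gr_jG$, and the latter is an abelian ideal because $m\ge2$. The map $(\varphi',\varphi)$ sends $F_{(j)}$ into $\Gamma_{[j]}$. It thus induces a homomorphism of Lie algebras, whose two components are $D$ and $\varphi_*$.
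\end{proof}

\section{The Lie algebra of an obelisk}

In this section we attach a quadratic form to each $p$-obelisk of class at least $4$, and we carry out the linear algebra on which the classification rests.

Let $G$ be such an obelisk, or one of $\Sg$ and $\Ig$. Let $e_1,e_2$ be a basis of $V=G/G_2$ and put $z=[e_1,e_2]\in\gr_2G$, so that $[v,v']=\det(v,v')z$ for $v,v'\in V$. Both $v\mapsto\pi v$ and $v\mapsto[z,v]$ are isomorphisms $V\to\gr_3G$. Hence there is a unique $T\in\mathrm{GL}(V)$ with
\[
[z,v]=\pi Tv\qquad(v\in V).
\]

\begin{lemma}\label{form}
The following hold.
\begin{itemize}
\item[$1$.] One has $\tr T=0$, so $T^2$ is the non-zero scalar $\delta=-\det T$.
\item[$2$.] The quadratic form $q(v)=\det(v,Tv)$ is non-degenerate and independent of the basis. Together with the basis, it determines $T$.
\item[$3$.] If $M$ is a maximal subgroup with $M/G_2=\F_pv$, then $\Phi(M)/G_4=\pi\gen{v,Tv}$. In particular, $\Phi(M)=G_3$ if and only if $q(v)\ne0$.
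\end{itemize}
\end{lemma}

\begin{proof}
($1$) The Jacobi identity gives $0=[z,z]=[[z,e_1],e_2]+[e_1,[z,e_2]]=\tr(T)\,\pi z$, and $\pi z\ne0$.

($2$) By ($1$), the non-degenerate bilinear form $\det(v,Tv')$ is symmetric. The identity $[v,[z,v]]=q(v)\pi z$ shows that $q$ does not depend on the basis.

($3$) The group $\Phi(M)$ contains $G_2^p=G_4$, and $[M,M]=[M,G_2]$.
\end{proof}

\noindent
Thus $G$ is framed if and only if $q$ is anisotropic. There are two non-degenerate binary quadratic forms over $\F_p$ up to isometry. By Proposition \ref{blackburn}, the anisotropic one belongs to $\Sg$ and the isotropic one to $\Ig$. We say that a $p$-obelisk of class at least $4$ has \emph{type} $P\in\{\Sg,\Ig\}$ if its form is isometric to that of $P$.

\medskip\noindent
Until the end of Section \ref{s:deform}, we fix $P\in\{\Sg,\Ig\}$, and $V,z,T,q$ refer to $P$. The Lie algebra $L=\gr P$ is a free $\F_p[\pi]$-module on $e_1,e_2,z$. The orthogonal group $\Or(V)$ acts on $L$, naturally on $L_{2j+1}=\pi^jV$ and through the determinant on $L_{2j+2}=\F_p\pi^jz$. For $s\in L_{m-1}$, let $\ad s\in\Hom(V,L_m)$ be the map $v\mapsto[s,v]$. For $A\in\Hom(V,L_m)$, define $\partial A\in\Hom(V,L_{m+2})$ and $\tau(A)\in L_{m+1}$ by
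\begin{align*}
(\partial A)(v)&=\pi Av-\big[[Ae_1,e_2]+[e_1,Ae_2],T^{-1}v\big]-[z,AT^{-1}v],\\
\tau(A)&=[e_1,ATe_2]-[e_2,ATe_1].
\end{align*}
Note that $(\partial A)(v)$ is obtained by applying the Leibniz rule to the expression
\[
\rho(v)=\pi v-[z,T^{-1}v],
\]
which vanishes in $L$.

\begin{lemma}\label{linear}
Let $m\ge2$ and consider $\partial$ on $\Hom(V,L_m)$. Then the following hold.
\begin{itemize}
\item[$1$.] The map $\ad:L_{m-1}\to\Hom(V,L_m)$ is injective, with image $\ker\partial$. It is bijective if $m$ is even.
\item[$2$.] One has $\Hom(V,L_{m+2})=\im\partial\oplus\ad L_{m+1}$.
\item[$3$.] If $U\ne0$ is a subspace of $L_{m+2}$, then $\im\partial$ maps onto $\Hom(V,L_{m+2}/U)$.
\item[$4$.] If $s\in L$ is homogeneous, then $\tau(\ad s)$ equals $\delta\pi s$ or $2\delta\pi s$.
\end{itemize}
\end{lemma}

\begin{proof}
The formulas for the bracket show that $\ad$ is injective. Since $[s,\cdot\,]$ is a derivation of $L$, one has $\partial(\ad s)=0$. If $m$ is even, then $\ad$ is bijective by a dimension count, so $\partial=0$ and ($1$)--($3$) follow.

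Let $m$ be odd. Using powers of $\pi$, identify both $\Hom(V,L_m)$ and $\Hom(V,L_{m+2})$ with $\End(V)$. In both, the image of $\ad$ becomes $\F_pT$, and
\begin{equation}\label{partial}
\partial A=A-\tr(A)-TAT^{-1}.
\end{equation}
We have $\End(V)=\F_p\oplus\F_pT\oplus\{A:TA=-AT\}$, and $\partial$ acts on the three summands as $-2$, $0$, and $2$. This proves ($1$) and ($2$), and shows that $\im\partial$ is the hyperplane $\{A:\tr(AT)=0\}$. For a line $\ell$ in $V$, this hyperplane does not contain $\Hom(V,\ell)$, since $AT$ can be a projection onto $\ell$. Part ($3$) follows.

($4$) By $\pi$-linearity we may assume that $s=z$ or $s\in V$. We compute
\[
\tau(\ad z)=\pi\big([e_1,T^2e_2]-[e_2,T^2e_1]\big)=2\delta\pi z
\]
and, for $s\in V$,
\[
\tau(\ad s)=\pi\big(\det(s,Te_1)Te_2-\det(s,Te_2)Te_1\big)=-\det(T)\pi s.\qedhere
\]
\end{proof}

\section{Deforming two relations}\label{s:deform}

The aim of this section is to classify the $p$-obelisks of type $P$. Fix a surjection $F\to P$ under which $x_i$ has class $e_i$, call its kernel $R$, and identify $\gr_1F$ with $V$. Since $P^p=P_3$, there are $u_1,u_2\in F_3$ such that
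\[
r_i=x_i^pu_i^{-1}\in R.
\]
The class of $u_i$ in $\gr_3F$ lies in $[z,V]$ and maps to $\pi e_i\in L$. Hence the class of $r_i$ in $\gr_3F$ is $\rho(e_i)$.

Let $s\in L$ be non-zero and homogeneous of degree at least $3$. Then $s$ equals $\pi^j(ae_1+be_2)$ or $a\pi^jz$, with $j\ge1$ and $0\le a,b<p$. Accordingly, let $\tilde s\in F$ be $(x_1^ax_2^b)^{p^j}$ or $[x_1,x_2]^{ap^j}$. We define the pro-$p$-group
\[
P[s]=\big\langle x_1,x_2\ \big|\ r_1=[\tilde s,x_1],\ r_2=[\tilde s,x_2]\big\rangle.
\]

\begin{theorem}\label{classification}
The $p$-obelisks of class at least $4$ and type $P$ form the following three disjoint families, in which $k\ge2$.
\begin{itemize}
\item[$1$.] The finite quotients of $P$ of class at least $4$, namely $P/P_{2k+1}$, $P(k,\ell)$, and $P/P_{2k+2}$.
\item[$2$.] The groups $P[s]$ with $0\neq s\in L_{2k}$, of order $p^{3k+2}$.
\item[$3$.] The groups $P[s]$ and $P[s]/\ZG(P[s])$ with $0\ne s\in L_{2k-1}$, of orders $p^{3k+1}$ and $p^{3k}$.
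\end{itemize}
Two choices of $\ell$, or of $s$, give isomorphic groups if and only if they lie in the same orbit of $\Or(V)$. The groups in ($1$) and ($2$) have a concrete automorphism, and those in ($3$) do not.
\end{theorem}

\subsection{The relations of $P$}

Let $B=F/F^pF_5$. Since $p>4$, the Lazard correspondence \cite[Chapter 10]{Kh} identifies $B$ with the free nilpotent Lie algebra of class $4$ on two generators over $\F_p$. Its lower central factors therefore have dimensions $2,1,2,3$, and $B_3$ is elementary abelian of order $p^5$.

\begin{lemma}\label{relations}
The group $R$ is normally generated by $r_1$ and $r_2$. The map $F\to B$ induces an isomorphism $R/R^p[F,[F,R]]\to B_3$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the free Lie algebra over $\F_p[\pi]$ on $e_1,e_2$, and let $\mathcal R$ be the ideal generated by $\rho(V)$. Modulo $\mathcal R$, the $\F_p[\pi]$-span of $e_1,e_2,z$ is closed under brackets, so $\mathcal F/\mathcal R=L$. The map $\gen{x_1,x_2\mid r_1,r_2}\to P$ thus induces an isomorphism of Lie algebras, and is therefore an isomorphism.

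The images of $r_1$ and $r_2$ in $B$ generate $B_3$ modulo $B_4$, so $R$ maps onto $B_3$, and $R^p[F,[F,R]]$ maps to $1$. Put $K=F/R^p[F,[F,R]]$. It remains to show that the kernel of $K\to P$ has order at most $p^5$.

In $\gr K$ one has $\pi\rho(V)=0$ and $[V,[V,\rho(V)]]=0$. So the kernel of $\gr K\to L$, which is the image of $\mathcal R$, is spanned over $\F_p$ by the six elements $\rho(e_i)$ and $[e_j,\rho(e_i)]$. They satisfy the non-trivial relation
\[
[e_1,\rho(Te_2)]-[e_2,\rho(Te_1)]=\tr(T)\,\pi z-[z,z]=0.
\]
Hence $|K:K_{(n)}|\le p^5|P:P_n|$ for all $n$, which gives the required bound.
\end{proof}

\noindent
Let $W$ be a finite elementary abelian $p$-group on which $F$ acts with $[F,[F,W]]=1$. Commutators give a bilinear map $V\times W\to W$, so $\tau(A)$ is defined for $A\in\Hom(V,W)$.

\begin{lemma}\label{obstruction}
Let $A\in\Hom(V,W)$. There is an $F$-equivariant homomorphism $R\to W$ with $r_i\mapsto Ae_i$ for $i=1,2$ if and only if $\tau(A)=0$. Any such homomorphism factors through $B_3$.
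\end{lemma}

\begin{proof}
The last statement follows from Lemma \ref{relations}. Among the modules $W$ under consideration, the free one on two generators $Ae_1,Ae_2$ has dimension $6$. Its quotient by $\tau(A)$ has dimension $5$. By the Jacobi identity in $\gr B$, this quotient maps onto $B_3$ by $Ae_i\mapsto r_i$, and so it is isomorphic to $B_3$.
\end{proof}

\noindent
A \emph{marking} of a pro-$p$-group $G$ is a surjection $\varphi:F\to G$ with $\varphi(R)\subseteq G_{(4)}$. It induces a surjection $\varphi_*:L\to\gr G$, which depends only on the induced map $V\to\gr_1G$. As $V$ generates $L$ as a Lie ring and $L_3=\pi V$, a marked group satisfies $G_{(n)}=G_n$ and $G_3=G^p$. If $G$ is $P$ or an obelisk of class at least $4$, then by Lemma \ref{form}($2$) the markings of $G$ are the surjections that induce an isometry $V\to G/G_2$.

If $\varphi(R)\subseteq G_n$, we define the \emph{error} $\varepsilon_n(\varphi)\in\Hom(V,\gr_nG)$ by $e_i\mapsto\varphi(r_i)G_{n+1}$. Applying Lemma \ref{obstruction} to $W=G_n/G_{n+2}$ and using Lemma \ref{linear}($4$), we get, for $s\in L_{n-1}$,
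\begin{equation}\label{dies}
\varepsilon_n(\varphi)=\varphi_*\ad s\quad\Longrightarrow\quad\varphi_*(\pi s)=0.
\end{equation}
Next, let $m\ge2$ and $A\in\Hom(V,L_m)$. To \emph{shift} $\varphi$ by $A$ is to replace it by a marking $\varphi'$ with $\varphi'(x_i)=g_i\varphi(x_i)$, where $g_i\in G_m$ has class $\varphi_*Ae_i$. By Lemma \ref{derivation},
\begin{equation}\label{shift}
\varphi'(r_i)\varphi(r_i)^{-1}\ \text{ lies in } G_{m+2}\text{ and has class }\varphi_*(\partial A)(e_i).
\end{equation}

\begin{lemma}\label{existence}
Let $n\ge4$ and $0\ne s\in L_{n-1}$. Then $P[s]$ is a $p$-obelisk of type $P$, and
\[
\gr P[s]=L\big/\big(\F_p\pi s+\textstyle\bigoplus_{j\ge n+2}L_j\big).
\]
\end{lemma}

\begin{proof}
The natural map $F\to P[s]$ is a marking. By \eqref{dies}, the algebra $\gr P[s]$ is a quotient of $L$ in which $\pi s$ vanishes. Since $[V,\pi s]=L_{n+2}$, it is a quotient of the displayed algebra. Define $N\subseteq P_{n+1}$ by $N/P_{n+2}=\F_p\pi s$. It suffices to construct a quotient of $P[s]$ of order $|P:N|$.

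Put $W=P_n/N$. By Lemmas \ref{linear}($4$) and \ref{obstruction}, there is an $F$-equivariant homomorphism $\psi:B_3\to W$ sending the image of $r_i$ to the image of $[\tilde s,x_i]$. Let $Q$ be the image of $F$ in $P\times B$. The kernel of $Q\to P$ is the image of $R$, which is $1\times B_3$. As $F_n$ maps onto $P_n$ and into $B_3$, the preimage of $P_n$ in $Q$ is $P_n\times B_3$. Let $Y$ be the kernel of the surjective equivariant homomorphism
\[
P_n\times B_3\longrightarrow W,\qquad(g,b)\longmapsto gN\cdot\psi(b).
\]
Then $Y$ is normal in $Q$, of index $|P:N|$. The element $r_i$ is trivial in $P$, and $[\tilde s,x_i]$ is trivial in $B$ because $\tilde s$ is a $p$-th power. By the choice of $\psi$, these two elements have the same image in $Q/Y$. Thus $Q/Y$ is a quotient of $P[s]$.
\end{proof}

\subsection{The invariant of an obelisk}

\begin{proposition}\label{invariant}
Let $G$ be $P$ or a $p$-obelisk of class at least $4$ and type $P$, and let $\iota:V\to G/G_2$ be an isometry. Then exactly one of the following holds.
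\begin{itemize}
\item[$1$.] The map $\iota$ is induced by a surjection $P\to G$.
\item[$2$.] For some $n\ge4$ and $0\ne s\in L_{n-1}$, the map $\iota$ is induced by a surjection $P[s]\to G$ whose kernel is contained in $P[s]_{n+1}$.
\end{itemize}
In case ($2$), the element $s$ is uniquely determined by $\iota$.
\end{proposition}

\begin{proof}
All markings in this proof induce $\iota$, so they share the graded ideal $J=\ker\varphi_*$. Suppose that $\varphi$ is a marking with $\varphi(R)\subseteq G_n$; for $n=4$ any marking will do. We shift $\varphi$ by an element of $\Hom(V,L_{n-2})$, using \eqref{shift}. If $J_n\ne0$, then by Lemma \ref{linear}($3$) we can achieve $\varepsilon_n(\varphi)=0$. If $J_n=0$, then by Lemma \ref{linear}($2$) we can achieve $\varepsilon_n(\varphi)=\varphi_*\ad s$ for some $s\in L_{n-1}$. Whenever the error has become zero, we pass to $n+1$. If this goes on forever, the markings converge to one that is trivial on $R$, and ($1$) holds.

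Otherwise we stop with $J_n=0$ and $s\ne0$. Then $J_j=0$ for all $j\le n$, because $\ad$ is injective. By \eqref{dies} we have $\pi s\in J_{n+1}$, so $G_{n+2}=1$. The elements $\varphi(r_i)$ and $\varphi([\tilde s,x_i])$ agree modulo $G_{n+1}$. Since $J_{n+1}\ne0$, a shift by an element of $\Hom(V,L_{n-1})$ can multiply $\varphi(r_1)$ and $\varphi(r_2)$ by arbitrary elements of $G_{n+1}$. By Lemma \ref{derivation}, it changes $\varphi([\tilde s,x_i])$ by an element of $G_{2n-2}\subseteq G_{n+2}=1$. So we can make $\varphi$ factor through $P[s]$, and ($2$) holds.

We turn to uniqueness. Let $\varphi$ come from a surjection as in ($2$), and identify $\gr_jG$ with $L_j$ for $j\le n$. Let $\varphi'$ be any marking with $\varphi'(R)\subseteq G_n$. We claim that
\begin{equation}\label{coset}
\varepsilon_n(\varphi')\in\ad s+\im\partial.
\end{equation}
Suppose that $\varphi$ and $\varphi'$ agree modulo $G_m$, with $2\le m\le n-2$; they do for $m=2$. Then $\varphi'$ is a shift of $\varphi$ by some $A\in\Hom(V,L_m)$. If $m<n-2$, then \eqref{shift} gives $\partial A=0$, so $A\in\ad L_{m-1}$. Composing $\varphi$ with an inner automorphism of $G$, which does not change $\varepsilon_n(\varphi)$, we then obtain agreement modulo $G_{m+1}$. We may thus assume that $m=n-2$, and \eqref{coset} follows from \eqref{shift}.

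By \eqref{coset} and Lemma \ref{linear}($2$), the error $\varepsilon_n(\varphi')$ is neither zero nor of the form $\ad s'$ with $s'\ne s$. This excludes ($1$), and it excludes ($2$) for every $s'\ne s$ of degree at least that of $s$. By symmetry, $s$ is unique.
\end{proof}

\noindent
In case ($2$) we write $s=s(\iota)$.

\begin{lemma}\label{equivariance}
Each $\gamma\in\Or(V)$ is induced by an automorphism of $P$. If $s(\iota)$ is defined, then so is $s(\iota\gamma)$, and $s(\iota\gamma)=\gamma^{-1}s(\iota)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{invariant} to $G=P$ and the isometry $\gamma$. The groups $P[s]$ are finite, so $\gamma$ is induced by a surjection $P\to P$. This is bijective on $L$, hence an automorphism.

Lift it to $\tilde\gamma\in\Aut(F)$; then $\tilde\gamma(R)=R$. By Lemma \ref{relations}, we have $\tilde\gamma(r_i)\equiv r_1^ar_2^b$ modulo $R^p[F,R]$ for some integers $a,b$. Reading this in $F/F^{p^2}F_2$ gives $\gamma e_i=ae_1+be_2$. Let $\varphi$ come from a surjection as in Proposition \ref{invariant}($2$). The marking $\varphi\tilde\gamma$ induces $\iota\gamma$ and sends $R$ into $G_n$, and its error is
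\[
v\longmapsto\varphi_*[s,\gamma v]=(\varphi\tilde\gamma)_*[\gamma^{-1}s,v].
\]
The second paragraph of the previous proof now gives $s(\iota\gamma)=\gamma^{-1}s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
By Proposition \ref{blackburn} and Lemma \ref{existence}, the listed groups are obelisks of type $P$ with the stated orders, and ($1$) lists all finite quotients of $P$ of class at least $4$. For $s\in L_{n-1}$, the group $P[s]_{n+1}$ is trivial if $n$ is odd, and it is the centre, of order $p$, if $n$ is even. By Proposition \ref{invariant}, the list is therefore complete.

By Lemma \ref{equivariance}, the same case of Proposition \ref{invariant} holds for all isometries $\iota$. In case ($2$), the elements $s(\iota)$ form one orbit of $\Or(V)$, which is thus an isomorphism invariant. In particular, the three families are disjoint. Conversely, the lemma shows that $P[s]$ is a quotient of $P[\gamma^{-1}s]$, and these two groups have the same order. An isomorphism $P(k,\ell)\to P(k,\ell')$ induces an isometry of $V$ carrying $\ell$ to $\ell'$, since these lines are the kernels of $\pi^k$. Conversely, such an isometry lifts to an automorphism of $P$, which gives an isomorphism.

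If an automorphism of an obelisk $G$ induces $-1$ on $G/G_2$, then its order is twice a power of $p$, so one of its powers is concrete. A lift of $-1\in\Or(V)$ to $\Aut(P)$ acts as $(-1)^j$ on $L_j$, and hence descends to all groups in ($1$). For the other groups, such an automorphism exists if and only if $s(-\iota)=s(\iota)$. By Lemma \ref{equivariance}, this means that $s$ has even degree.
\end{proof}

\section{Proving the classification theorems}\label{s:main}

We first count the orbits of $\Or(V)$. By Witt's theorem, the orbits on $V\setminus\{0\}$ are the non-empty fibres of $q$. There are $p-1$ of them for $\Sg$ and $p$ for $\Ig$. The orbits on lines are represented by $\ell_+$, $\ell_-$ and, for $\Ig$, an isotropic line. The orbits on $L_{2k}\setminus\{0\}$ are the $(p-1)/2$ pairs $\{\pm\lambda\pi^{k-1}z\}$.

\subsection{The proof of Theorem \ref{A}}

Let $\lambda$ be prime to $p$ and put $s=\lambda\pi^{k-1}z$. Since $a_1$ and $a_2$ are central, the generators $x_ia_i$ of $\Sg[k,\lambda]$ satisfy the defining relations of $\Sg[s]$. The commutator subgroup of $\Sg[k,\lambda]$ is $\Sg_2/\Sg_{2k+2}$, of order $p^{3k}$, and it has index at least $p^2$. Comparing orders gives $\Sg[k,\lambda]\cong\Sg[s]$.

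By Proposition \ref{known}($6$) and Theorem \ref{classification}, we have to decide which groups in families ($1$) and ($2$) of that theorem meet the further condition of Proposition \ref{known}($6$). Both groups of class $4$ do. If $w_5=2$, the condition is that $G$ be framed, which means $P=\Sg$. If $w_5=1$, then $G=P(2,\ell)$. Since $[\pi z,v]=\pi^2Tv$, the centralizer of $G_4$ is then the maximal subgroup corresponding to the line $T^{-1}\ell$. By Lemma \ref{form}($3$), its Frattini subgroup is $G_3$ if and only if $T\ell\ne\ell$, that is, if and only if $\ell$ is not isotropic. The description of the orbits now gives the list, without repetitions.\qed

\subsection{The proof of Theorem \ref{B}}

If $G$ has class at least $3$ and $\inte(G)>1$, then $G/G_3$ is non-abelian of order $p^3$ and exponent $p$, so it is isomorphic to $\Sg/\Sg_3$. In each of the classes $3,4,5$, some such $G$ has $G/G_4\cong\Ig/\Ig_4$, which is not framed. Hence $f(3)=f(4)=f(5)=3$. In these classes $|G_3|\le p^5$, with equality for $\Sg/\Sg_6$.

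For even $c\ge6$, the only group is $\Sg/\Sg_{c+1}$. For odd $c\ge7$, all groups in Theorem \ref{A} satisfy $G/G_c\cong\Sg/\Sg_c$, and they are not all isomorphic. They have $|G_c|\le p^2$, with equality for $\Sg/\Sg_{c+1}$.\qed

\subsection{The proof of Theorem \ref{C}}

Take both types together. Family ($1$) of Theorem \ref{classification} contains $2$, $5$, and $2$ groups of orders $p^{3k}$, $p^{3k+1}$, and $p^{3k+2}$. Family ($2$) contains $p-1$ groups of order $p^{3k+2}$. Family ($3$) contains $2p-1$ groups of each of the orders $p^{3k}$ and $p^{3k+1}$. Together with Theorem \ref{A}, this gives the table.

The obelisks of class at least $4$ with centre of order $p^2$ are those of order $p^{3k+2}$, and every group in families ($1$) and ($2$) is a quotient of one of them. Conversely, each obelisk of order $p^{3k+2}$ has a concrete automorphism. By Proposition \ref{blackburn}($3$), this stabilizes all normal subgroups, and so it passes to the quotients.\qed

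\section{The group of intense automorphisms}\label{s:int}

In this section we prove Theorem \ref{D}. Until its end, $p$ is an odd prime, $G$ is a finite $p$-group of class $c\ge3$ with $\inte(G)>1$, and $V=G/G_2$.

For $j\ge2$, let $\Aut_j$ be the group of automorphisms of $G$ that are trivial on $G/G_j$. The \emph{leading term} of $\beta\in\Aut_j$ is the map $V\to G_j/G_{j+1}$ induced by $g\mapsto\beta(g)g^{-1}$. Taking leading terms embeds $\Aut_j/\Aut_{j+1}$ in $\Hom(V,G_j/G_{j+1})$. For $j\le c$, Proposition \ref{known}($1$) shows that the inner automorphisms in $\Aut_j$ are the conjugations by elements of $G_{j-1}$. Put
\[
X=(\Int(G)\cap\Aut_2)/\Inn(G).
\]

\begin{lemma}\label{product}
For even $j$ one has $\Aut_j\subseteq\Inn(G)\Aut_{j+1}$. Moreover, $\Int(G)/\Inn(G)\cong X\times\Z/2\Z$.
\end{lemma}

\begin{proof}
For even $j\le c$, the commutator pairing $G_{j-1}/G_j\times V\to G_j/G_{j+1}\cong\F_p$ is non-degenerate. This is clear for $j=2$, and otherwise follows from Proposition \ref{mc3}($1$) or Lemma \ref{linear}($1$). It gives the first statement. By Proposition \ref{known}($3$), we have $\Int(G)/\Inn(G)=X\rtimes\gen\alpha$ with $\alpha$ concrete. For odd $j$, the automorphism $\alpha$ acts trivially on $\Hom(V,G_j/G_{j+1})$. Hence it acts trivially on the factors of a series of the $p$-group $\Aut_2/\Inn(G)$, and so it centralizes that group.
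\end{proof}

\subsection{Class $3$ and the group $\MC$}

\begin{lemma}\label{class3}
Assume that $c=3$. Let $\beta\in\Aut_3$ and write $\beta(g)=A(g)g$ with $A\in\Hom(G,G_3)$. Then the following are equivalent.
\begin{itemize}
\item[$1$.] The automorphism $\beta$ is intense.
\item[$2$.] The automorphism $\beta$ is $1$-intense.
\item[$3$.] One has $A(M)\subseteq\Phi(M)$ for each maximal subgroup $M$ of $G$.
\end{itemize}
Moreover, $X$ is as in Theorem \ref{D}($1$).
\end{lemma}

\begin{proof}
We use Proposition \ref{known}($4$). Let $g\notin G_2$ and $M=\gen gG_2$. Then $g^p\in G_3$, and $\Phi(M)$ consists of the elements $g^{pa}[h,g]$ with $a\in\Z$ and $h\in G_2$.

Clearly ($1$) implies ($2$). If ($2$) holds, then $\beta(g)=hg^{1+pa}h^{-1}$ for some $h\in G$ and $a\in\Z$. Thus $[h,g]\in G_3$, so $h\in M$ and $A(g)\in\Phi(M)$.

Assume ($3$) and let $H$ be a subgroup. If $H\subseteq G_2$ or $H=G$, then $\beta(H)=H$. Otherwise $H=\gen g(H\cap G_2)$ with $g\notin G_2$, and $\beta(g)=hg^{1+pa}h^{-1}$ with $h\in G_2$. Both $\beta$ and $h$ centralize $G_2$, so $\beta(H)=hHh^{-1}$.

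By Lemma \ref{product}, the group $X$ is the space of all $A$ satisfying ($3$), modulo the line of inner ones. Only the $\nu$ subgroups $M$ with $\Phi(M)\ne G_3$ impose a condition. If $w_3=1$, then only $\Cyc_G(G_2)$ can be such a subgroup, and $\dim X=1-\nu$. If $w_3=2$, identify $G_3$ with $V$ by taking commutators with a generator of $G_2/G_3$. Condition ($3$) then says that $A\in\End(V)$ stabilizes $\nu$ given lines. So $\dim X=3-\min\{\nu,3\}$.
\end{proof}

\begin{lemma}\label{intmc3}
Assume that $G=\MC$. Then $X\cong(\Z/3\Z)^2$, and each $1$-intense element of $\Aut_2$ is intense.
\end{lemma}

\begin{proof}
We use Proposition \ref{mc3}. Let $y_1,y_2$ generate $G$ and let $g_1,g_2\in G_3$. The homomorphisms $F\to G$ given by $x_i\mapsto y_i$ and by $x_i\mapsto g_iy_i$ agree on $F_3$, because $G_5=1$. They also agree on $x_1^3$, $x_2^3$, and $[x_1,x_2]^3$, because $G_2$ has exponent $3$ and $\gen{g_i,y_i}$ has class at most $2$. So they agree on the kernel of $F\to G/G_3$, and $y_i\mapsto g_iy_i$ defines an element $\beta$ of $\Aut_3$. By Lemma \ref{product}, the group $\Aut_2/\Inn(G)$ is therefore elementary abelian of order $27$.

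Put $u=[y_1,y_2]$. Then $\beta$ is trivial on $G_3$, and $\beta(u)=\eta(\beta)u$ with $\eta(\beta)=[g_1,y_2][y_1,g_2]$. The map $\eta:\Aut_3\to G_4$ is a surjective homomorphism. It suffices to show that $\eta(\beta)=1$ if $\beta$ is $1$-intense, and that $\beta$ is intense if $\eta(\beta)=1$.

If $\beta$ is $1$-intense, then, as $u^3=1$, we have $\eta(\beta)=[h,u]$ for some $h\in G$. From $[h,u]\in G_4$ we get $h\in G_2$, so $\eta(\beta)=1$.

Assume that $\eta(\beta)=1$, so that $\beta$ fixes all subgroups of $G_2$. For a maximal subgroup $M$, Proposition \ref{mc3}($2$) shows that $M^3$ and $[M,M]$ give distinct lines in $G_3/G_4$, so $\Phi(M)=G_3$. By Lemma \ref{class3}, the automorphism $\beta$ is intense on $G/G_4$, which deals with the subgroups containing $G_4$. Any remaining subgroup is $\gen g$ with $g\notin G_2$. Then $\beta(g)$ is conjugate to an element of $g^aG_4$ with $3\nmid a$. By the non-degeneracy of the pairing, all elements of $g^aG_4$ are conjugate to $g^a$.
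\end{proof}

\subsection{Obelisks}

We now assume that $p>3$ and $c\ge4$. We fix a marking $\varphi$ of $G$ and use it to view $\gr G$ as a quotient of $L$. Let $m\ge3$ be the largest index with $w_m=2$, so that $m\le c\le m+2$.

If $c=m+2=2k+1$, then Theorem \ref{A} shows that the kernel $\ell$ of $\pi^k:V\to G_c$ is not isotropic, so $V=\ell\oplus T\ell$. In this case, let $E$ be the projection onto $T\ell$ with kernel $\ell$. If $c=m$, then $G$ is framed. In both cases we see that
\begin{equation}\label{span}
\text{if $c=2k+1$ and $0\ne v\in V$, then $\pi^kv$ and $\pi^kTv$ span $G_c$.}
\end{equation}

\begin{lemma}\label{outer}
One has $\Aut_2=\Inn(G)\Aut_m$, and the following hold.
\begin{itemize}
\item[$1$.] If $c\le m+1$, then taking leading terms in $\Aut_m$ gives $\Aut_2/\Inn(G)\cong\End(V)/\F_pT$.
\item[$2$.] If $c=m+2=2k+1$, then $\Aut_2/\Inn(G)$ is cyclic of order $p^2$, generated by an element $\beta_E\in\Aut_m$ with leading term $\pi^{k-1}E$.
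\end{itemize}
\end{lemma}

\begin{proof}
Let $2\le j\le m$ and let $\beta\in\Aut_j$ have leading term $A$. By Lemma \ref{derivation}, it acts trivially on $G_4/G_{j+3}$. As $\varphi(r_i)\in G_4$, applying \eqref{shift} to $\varphi'=\beta\varphi$ gives $\varphi_*\partial A=0$. For odd $j<m$, this and Lemma \ref{linear}($1$) show that $A$ is the leading term of an inner automorphism. With Lemma \ref{product} we get $\Aut_2=\Inn(G)\Aut_m$.

Conversely, let $A\in\Hom(V,L_m)$ satisfy $\varphi_*\partial A=0$, and let $\varphi'$ be a shift of $\varphi$ by $A$. Since $G_{m+3}=1$, the maps $\varphi$ and $\varphi'$ agree on $F_{(4)}$ and on $r_1,r_2$. These generate the kernel of $F\to G/G_4$, which contains $\ker\varphi$. So $\varphi'=\beta\varphi$ for some $\beta\in\Aut_m$ with leading term $A$. If $c\le m+1$, the condition on $A$ is empty and $\Aut_{m+1}\subseteq\Inn(G)$, which proves ($1$).

Let $c=m+2=2k+1$. By Lemma \ref{linear}($3$), the possible $A$ form a plane in $\End(V)$. Since $T$ interchanges $\ell$ and $T\ell$, formula \eqref{partial} gives $\partial E=2(E-1)$, which has image $\ell$. So the plane is spanned by $T$ and $E$, and $\beta_E$ exists. The subgroup $\Inn(G)\Aut_{m+1}=\Inn(G)\Aut_c$ has index $p$ in $\Aut_2$ and contains $\Inn(G)$ with index $p$.

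For $y\in G$, write $\beta_E(y)=gy$ and $\beta_E(g)=hg$. Then $h\in G_{2m-1}\subseteq G_c$, so
\[
\beta_E^p(y)=h^{\binom p2}g^py=g^py.
\]
Thus $\beta_E^p\in\Aut_c$ has leading term $\pi^kE$, which is non-zero on $T\ell$. The leading terms of the inner elements of $\Aut_c$ are the multiples of $\pi^kT$, which vanish on $T\ell$. Hence $\beta_E^p$ is not inner, and ($2$) follows.
\end{proof}

\begin{lemma}\label{corefree}
Let $H$ be a subgroup of $G$ with $H\cap G_c=1$ and $H\not\subseteq G_3$. Then $H$ is cyclic and, for each generator $g$ of $H$, all elements of $gG_c$ are conjugate to $g$.
\end{lemma}

\begin{proof}
The images of the groups $H\cap G_j$ in $\gr_jG$ form a graded $\F_p[\pi]$-subalgebra $\mathfrak h$ of $\gr G$ with $\mathfrak h_c=0$. Let $d\le2$ be minimal with $\mathfrak h_d\ne0$, and let $g\in H$ have non-zero class $\bar g\in\mathfrak h_d$.

We claim that all degrees occurring in $\mathfrak h$ have the parity of $d$. If $c$ is even, then multiplication by powers of $\pi$ shows that no even degree occurs. Let $c=2k+1$ and suppose that both parities occur. Then $\mathfrak h$ contains non-zero elements $\pi^iv$ and $\pi^jz$, one of degree $d$, whose degrees add up to at most $c$. Taking their bracket and multiplying by powers of $\pi$, we find $\pi^kTv$ and $\pi^kv$ in $\mathfrak h_c$. This contradicts \eqref{span} and proves the claim.

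It follows that $\mathfrak h=\F_p[\pi]\bar g$. This is clear for $d=2$. For $d=1$, a non-zero element $\pi^iv\in\mathfrak h$ with $v\notin\F_p\bar g$ would give a non-zero element $[\bar g,\pi^iv]$ of even degree. Hence $H=\gen g$.

Finally, $[\gr_{c-d}G,\bar g]=G_c$. This is immediate unless $d=1$ and $c=2k+1$. In that case $\pi^k\bar g=0$, and we apply \eqref{span}. So $h\mapsto[h,g]$ maps $G_{c-d}$ onto $G_c$.
\end{proof}

\begin{lemma}\label{top}
An element $\beta$ of $\Aut_2$ is intense if and only if it is intense on $G/G_4$.
\end{lemma}

\begin{proof}
Assume that $\beta$ is intense on $G/G_4$. By induction on $|G|$, it is intense on $G/N$ for every non-trivial subgroup $N$ of $G_c$. It thus suffices to consider subgroups $H$ with $H\cap G_c=1$. If $H\not\subseteq G_3$, then $H=\gen g$ by Lemma \ref{corefree}. In this case $\beta(g)$ is conjugate to an element of $g^aG_c$ with $p\nmid a$, and hence to $g^a$.

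Let $H\subseteq G_3$. By Lemma \ref{outer}, we may assume that $\beta\in\Aut_m$ and, if $c=m+2$, that $\beta$ is a power of $\beta_E$. If $c\le m+1$, then $\beta$ is trivial on $G_3$ by Lemma \ref{derivation}. If $c=m+2$, the same lemma shows that $h\mapsto\beta_E(h)h^{-1}$ induces the map $G_3/G_4\to G_c$ given by $\pi v\mapsto\pi^kEv$. This map vanishes on $\pi\ell$, which contains the image of $H$ because $H\cap G_c=1$. In both cases $\beta$ fixes $H$ pointwise. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemmas \ref{product}, \ref{class3}, and \ref{intmc3}, it remains to compute $X$ for the groups of Theorem \ref{A}. By Lemmas \ref{top}, \ref{class3}, and \ref{form}($3$), an element of $\Aut_3$ with leading term $\pi A$ is intense if and only if $Av\in\gen{v,Tv}$ for all $v\in V$.

In type $\Sg$ this condition is empty. Then $\Aut_2\subseteq\Int(G)$, and Lemma \ref{outer} gives ($3$), ($4$), and the final statement. In type $\Ig$, the map $T$ has two eigenlines, and the condition says that $A\in\F_p+\F_pT$. Here $m=3$. If $c=4$, then $X\cong(\F_p+\F_pT)/\F_pT$. If $c=5$, then $\beta_E$ is not intense, because $E$ does not commute with $T$, whereas $\beta_E^p$ is intense. In both cases $X$ has order $p$.
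\end{proof}

\section{Two generators suffice}\label{s:two}

The aim of this last section is to prove Theorem \ref{E}. We use Glauberman's lemma in the following form \cite[\S3.1]{St}. Let $\alpha\in\Aut(G)$ have order prime to $|G|$ and let $N$ be an $\alpha$-stable subgroup. If $\alpha(H)$ is conjugate to $H$ under $N$, then some $N$-conjugate of $H$ is $\alpha$-stable.

The $d$-intense automorphisms form a group. For $d\ge1$, they stabilize all normal subgroups and are $d$-intense on quotients. They act as scalars on abelian quotients and on the centre, since they stabilize all cyclic subgroups there.

\begin{lemma}\label{sign}
Let $p$ be odd and let $G$ be a finite $p$-group of class at least $3$ with $|G:G_2|=p^2$. Then each $1$-intense automorphism $\beta$ of $G$ induces $\pm1$ on $G/G_2$.
\end{lemma}

\begin{proof}
The argument of \cite[\S5.1]{St} applies. Passing to a quotient of $G$ and to a power of $\beta$, we may assume that $|G|=p^4$, that $G$ has class $3$, and that $\beta$ has order prime to $p$. Suppose that $\beta$ induces a scalar $\zeta\ne\pm1$. The group $C=\Cyc_G(G_2)$ is abelian of order $p^3$, and $\beta$ has the distinct eigenvalues $\zeta,\zeta^2,\zeta^3$ on its factors. So $C$ is elementary abelian. Of its $p^2$ subgroups of order $p$ outside $G_2$, only one is $\beta$-stable, and that one has at most $p$ conjugates. This contradicts Glauberman's lemma.
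\end{proof}

\begin{proof}[Proof of Theorem \ref{E}($2$)]
The abelian case is clear, and class $2$ follows from Proposition \ref{known}($2$). In class at least $3$, Lemmas \ref{sign} and \ref{product} allow us to multiply by an intense automorphism so as to land in $\Aut_3$. We conclude by Lemmas \ref{class3}, \ref{intmc3}, and \ref{top}.
\end{proof}

\noindent
We prove Theorem \ref{E}($1$) by induction on $|G|$. For the rest of the proof, $G$ has class $c\ge2$ and $\alpha\ne1$ is $2$-intense of order prime to $p$. Then $\alpha$ acts on $G/G_2$ as a $(p-1)$-th root of unity $\zeta\ne1$ in $\Z_p$, so $p$ is odd, and it acts on $G_i/G_{i+1}$ as $\zeta^i$.

By induction, $\alpha$ is intense on all proper non-trivial quotients of $G$, so these have intensity greater than $1$. In particular, $\ZG(G)\subseteq G_{c-1}$ by Proposition \ref{known}($1$). As $\alpha$ acts on $\ZG(G)$ by a single scalar, we get $\ZG(G)=G_c$.

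\begin{lemma}\label{complements}
Let $K$ be an abelian subgroup of $G$ with at most two generators, on which $\alpha$ acts as a $(p-1)$-th root of unity other than $\zeta^c$. Then each complement of $G_c$ in $K\times G_c$ is conjugate to $K$ under $\nor_G(KG_c)$.
\end{lemma}

\begin{proof}
A complement $H$ has at most two generators, so $\alpha(H)=hHh^{-1}$ for some $h\in G$. This $h$ normalizes $KG_c$. By Glauberman's lemma, $H$ is conjugate under $\nor_G(KG_c)$ to an $\alpha$-stable complement, and $K$ is the only one.
\end{proof}

\begin{lemma}\label{low}
If $c\le3$, then $\alpha$ is intense.
\end{lemma}

\begin{proof}
Let $c=2$. If $|G_2|=p$, then $G$ is extraspecial. The $p$-th power map is then an $\alpha$-equivariant homomorphism $G/G_2\to G_2$, which is trivial because $\zeta\ne\zeta^2$. So Proposition \ref{known}($2$) applies.

Suppose that $|G_2|>p$. All proper quotients of class $2$ are extraspecial, so $V=G/G_2$ is elementary abelian and $G_2\cong\F_p^2$. The commutator map is a pair $(\omega_1,\omega_2)$ of alternating forms on $V$, all of whose non-zero linear combinations are non-degenerate. Write $\omega_2(v,v')=\omega_1(\theta v,v')$; then $\theta\in\End(V)$ has no eigenvector. For $v\ne0$, the plane $\gen{v,\theta v}$ is isotropic for both forms. Its preimage in $G$ is thus $K\times G_2$, with $\alpha$ acting on $K$ as $\zeta$. By Lemma \ref{complements}, each homomorphism $(\chi_1,\chi_2):K\to\F_p^2$ has the form $[h,\cdot\,]$. But all homomorphisms of that form satisfy $\chi_2(v)=\chi_1(\theta v)$, a contradiction.

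Let $c=3$. We claim that $|G:G_2|=p^2$. If $|G_3|>p$, this follows from Proposition \ref{known}($3$), applied to a proper quotient. If $|G_3|=p$, then $C=\Cyc_G(G_2)$ has index $p$, because $G/G_3$ is extraspecial. The three-subgroups lemma gives $[C,C]\subseteq\ZG(G)=G_3$. So the symplectic space $G/G_2$ has an isotropic hyperplane, which proves the claim. By Lemma \ref{sign}, the automorphism $\alpha$ is concrete, and so it is intense by Proposition \ref{known}($4$).
\end{proof}

\noindent
From now on $c\ge4$. Looking at $G/G_4$, we see that $\alpha$ is concrete, that $(w_1,w_2)=(2,1)$ and $w_3\le2$, and that $G^p\subseteq G_3$. By Glauberman's lemma, each element of $G\setminus G_2$ has a conjugate that is inverted by $\alpha$.

\begin{lemma}\label{high}
Either $p>3$ and $G$ is a $p$-obelisk, or $G\cong\MC$.
\end{lemma}

\begin{proof}
Let first $c=4$. Then $G_2$ is abelian, since $[G_2,G_2]=[G_2,G_3]$. Fix $g\in G_4$ of order $p$.

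Suppose that $w_3=1$. Then there is $y\notin G_2$, inverted by $\alpha$, with $[y,G_2]\subseteq G_4$. The three-subgroups lemma gives $[y,G_3]=1$. By Lemma \ref{complements}, applied to $\gen y$, we have $hyh^{-1}=y^{1+pa}g$ for some $h\in G$ and $a\in\Z$. Then $[h,y]\in G_3$, so $h\in G_2\gen y$. As $G_3\gen y$ centralizes $y$ and $\alpha$ is trivial on $G_2/G_3$, we may take $h$ to be fixed by $\alpha$. But then $\alpha$ inverts $y^{1+pa}g$, which is impossible because $\alpha(g)=g$.

So $w_3=2$. Write $G_3=U\times G_4$, where $\alpha$ inverts $U$. By Lemma \ref{complements}, the map $G/G_2\to\Hom(U,G_4)$ is surjective. Since $G_4$ has exponent $p$, it follows that $w_4=1$ and that the commutator pairing $G/G_2\times G_3/G_4\to G_4$ is non-degenerate.

Suppose that $y^p\in G_4$ for some $y\notin G_2$. We may assume that $\alpha$ inverts $y$, and then $y^p=1$. Choose $1\ne u\in U$ commuting with $y$, and put $K=\gen y\times\gen u$. If $h$ normalizes $KG_4$, then $[h,y]\in G_3$, so $h$ lies in $\gen yG_2$ and centralizes $u$. The complement $\gen{y,ug}$ does not contain $u$, which contradicts Lemma \ref{complements}.

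The $p$-th power map induces a map $G/G_2\to G_3/G_4$, by Proposition \ref{mc3} for $p=3$ and by the Hall--Petrescu formula for $p>3$. By the previous paragraph, it sends each line bijectively to its annihilator under the pairing. It is therefore bijective. If $p=3$, Proposition \ref{mc3} gives $G\cong\MC$. If $p>3$, we get $G_3=G^pG_4$, hence $G_3=G^p$.

Let now $c\ge5$. If $p>3$, then $G/G_5$ is an obelisk, so again $G_3=G^p$. Suppose that $p=3$. By Proposition \ref{known}($5$), we have $c=5$ and $G/G_5\cong\MC$. The fixed-point group $K$ of $\alpha$ has order $9$ and embeds in $G_2/G_5$. So $K=\gen y\times\gen u$ with $y\in G_2\setminus G_3$ and $u\in G_4\setminus G_5$. If $h$ normalizes $KG_5$, then $[h,y]\in G_4$, so $h$ lies in $G_2$ and centralizes $u$. For $g\in G_5$ of order $3$, the complement $\gen{y,ug}$ contradicts Lemma \ref{complements}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}($1$)]
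The concrete automorphisms of $\MC$ are intense. By Lemmas \ref{low} and \ref{high}, we may thus assume that $p>3$ and that $G$ is a $p$-obelisk. Let $H$ be a subgroup of $G$. If $H\cap G_c\ne1$, then $\alpha(H)$ is conjugate to $H$ by induction, applied to $G/(H\cap G_c)$.

Assume that $H\cap G_c=1$. In a regular $p$-group $K$, the elements of order dividing $p$ form a subgroup of order $|K:K^p|$; see \cite[III.10.5 and III.10.7]{Hu}. For $G$, this subgroup has order $p^3$ and contains $G_c$. Hence $|H:H^p|\le p^2$. So $H$ has at most two generators, and $\alpha(H)$ is conjugate to $H$.
\end{proof}

\noindent
\textbf{Example.} Let $p$ be odd, let $G$ be the group of upper unitriangular $3\times3$ matrices over $\F_{p^2}$, and let $\alpha$ be conjugation by $\mathrm{diag}(1,-1,1)$. Then $\alpha$ fixes $\ZG(G)$ pointwise and inverts $G/\ZG(G)$. The conjugacy class of a non-central element $g$ is $g\ZG(G)$, so $\alpha$ is $1$-intense of order $2$. As $G$ is not extraspecial, $\alpha$ is not intense. The number $2$ in Theorem \ref{E}($1$) is therefore best possible.

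\end{document}
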